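# The number of Q-points is finite or $2^{\mathfrak c}$, and a unique Q-point need not be selective

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove in ZFC that the number of Q-points, up to isomorphism, is either finite or $2^{\mathfrak c}$. This answers a question of Horvath and Özalp. We also show that for all $m,k<\omega$ it is consistent that there are exactly $m$ selective and exactly $k$ non-selective Q-points, while there are $2^{\mathfrak c}$ near-coherence classes. In particular, there may be a unique Q-point which is not selective, and it can even be Tukey-top. This answers a question of Halbeisen, Horvath and Özalp.

## 1. Introduction

*Ultrafilter* means non-principal ultrafilter on $\omega$, except that members of $\beta\omega$ may be principal. *Partition* means partition of $\omega$ into finite intervals, called *blocks*. A *selector* for a partition is a set meeting each block in at most one point. A *Q-filter* is a filter that contains the cofinite sets and a selector for every partition. A *Q-point* is an ultrafilter that is a Q-filter. Q-points are always counted up to isomorphism, that is, up to permutations of $\omega$.

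### Previous results

Miller [Mi] showed that there may be no Q-points. Halbeisen, Horvath and Shelah [HHS] showed that there may be a unique Q-point while there are $2^{\mathfrak c}$ near-coherence classes. They also observed that Mildenberger's models [Ml] with two and three near-coherence classes have one and two Q-points, respectively. Two later results go further.

1. Halbeisen, Horvath and Özalp [HHÖ] obtained exactly $n$ Q-points, for each finite $n$. In their models, as in those above, every Q-point is selective. They asked whether there can be a unique Q-point which is not selective [HHÖ, Problem 2].

2. Horvath and Özalp [HÖ2] proved that the number of Q-points is finite, $2^{\mathfrak d}$ or $2^{\mathfrak c}$. They left open whether it can equal $2^{\mathfrak d}$ when $2^{\mathfrak d}<2^{\mathfrak c}$. Under additional hypotheses, such as $\mathfrak u\ne\mathfrak d$, they showed that infinitely many Q-points yield a Q-filter with infinitely many ultrafilter extensions.

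### New results

We answer both questions.

**Theorem A (ZFC).** *The following are equivalent.*

- (a) *There are infinitely many Q-points.*
- (b) *There are $2^{\mathfrak c}$ Q-points.*
- (c) *Some Q-filter extends to infinitely many ultrafilters.*
- (d) *Every ultrafilter is Rudin–Keisler below a Q-point.*
- (e) *There is a non-atomic Q-measure.*

A *Q-measure* is a finitely additive probability measure on $\mathcal P(\omega)$ for which every partition has a selector of measure one. It is *non-atomic* if, for each $\varepsilon>0$, $\omega$ is a finite disjoint union of sets of measure less than $\varepsilon$.

The new content is that (a) implies the other statements with no additional hypothesis. The consequences of (c) were observed in [HÖ2], building on [BMMŚ] and [Ra]. The implication (a)⇒(e) answers [BMMŚ, Question 7.4], which was partially answered in [HÖ2].

**Theorem B.** *Assume CH and $\square_{\omega_1}$. Let $m,k<\omega$ with $m+k\geq1$. There is a cardinal-preserving proper forcing extension in which:*

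1. *there are exactly $m+k$ Q-points;*
2. *$m$ of them are selective, and the other $k$ are Tukey-top and are not P-points;*
3. *every rapid ultrafilter is nearly coherent with one of them;*
4. *$\mathfrak b=\mathfrak c=\aleph_2$, and there are $2^{\mathfrak c}$ near-coherence classes.*

The hypotheses hold in $L$. The omitted case $m=k=0$ is given by the Laver model [Mi].

The case $(m,k)=(1,0)$ contains the main theorem of [HHS], and the case $k=0$ contains that of [HHÖ]. All cases with $k>0$ are new. For $(m,k)=(0,1)$ there is a unique Q-point and no selective ultrafilter. In that model every rapid ultrafilter is Rudin–Keisler above the Q-point, so every rapid ultrafilter is Tukey-top and none is a P-point.

### Methods and credit

For Theorem A, we follow Banakh and Blass [BB] and [HÖ2] in making finite-to-one images of a sequence of ultrafilters discrete. We also use a diagonalization due to Ketonen [Ke]. The new ingredient is a directed family of topologies on the index set. Either some infinite set is discrete in all of them, or, after passing to a subsequence, every infinite set is dense in one of them. This case distinction is modelled on a theorem of Ginsburg and Sands [GS].

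For Theorem B, the scheme of reflecting an ultrafilter and destroying it by means of the Laver property comes from [Mi] and [HHS]. The new ingredient is that each surviving non-selective Q-point is, at every intermediate stage, a limit of countably many selective ultrafilters. A square sequence makes these representations coherent enough to pass limit stages, while leaving us free to destroy the individual selective ultrafilters.

## 2. Preliminaries

For $f:\omega\to\omega$, let $f(U)=\{X:f^{-1}[X]\in U\}$. These images are the ultrafilters *Rudin–Keisler below* $U$. If $f$ is one-to-one on a member of $U$, then $f(U)$ is isomorphic to $U$.

For $W\in\beta\omega$ put
$$W\text{-}\lim_nU_n=\{X:\{n:X\in U_n\}\in W\}.$$
Images commute with these limits. The closure of $\{U_n:n\in B\}$ in $\beta\omega$ consists of the limits with $B\in W$.

We use the following standard notions and facts.

- $U$ is a Q-point if and only if every finite-to-one function is one-to-one on a member of $U$.
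- $U$ is a *P-point* if every countable subfamily of $U$ has a pseudo-intersection in $U$. It is *selective* (or *Ramsey*) if every function on $\omega$ is constant or one-to-one on a member of $U$. Selective ultrafilters are exactly the P-points that are Q-points.
- $U$ is *rapid* if for every strictly increasing $b\in\omega^\omega$ some $X\in U$ satisfies $|X\cap b(j)|\le j$ for all $j$. Q-points are rapid.
- $U$ and $U'$ are *nearly coherent* if $f(U)=f(U')$ for some finite-to-one $f$. This is an equivalence relation [Bl]. Two Q-points are nearly coherent if and only if they are isomorphic.
- $U$ is *Tukey-top* if and only if it has a subfamily of size $\mathfrak c$ no infinite subfamily of which has its intersection in $U$ (see [DT]). This property passes upwards in the Rudin–Keisler order.
- Under CH there are $2^{\mathfrak c}$ selective ultrafilters. Hence, under CH, for any infinite sets $A_n\subseteq\omega$ there are pairwise non-isomorphic selective ultrafilters $U_n$ with $A_n\in U_n$.

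The first lemma is well known (see [Ra], [HÖ2]).

**Lemma 2.1.** *Let $U_n$, $n<\omega$, be pairwise non-isomorphic selective ultrafilters. Then $W\text{-}\lim_nU_n$ is a Q-point for every $W\in\beta\omega$, and distinct $W$ give limits that are not nearly coherent.*

*Proof.* Let $f$ be finite-to-one. The $f(U_n)$ are distinct P-points. Taking pseudo-intersections, we find $Y_n\in f(U_n)$ belonging to no $f(U_l)$ with $l\neq n$. After subtracting the earlier sets, we may assume that the $Y_n$ are pairwise disjoint. It follows that $W\mapsto W\text{-}\lim_n f(U_n)$ is injective.

Choose $X_n\in U_n$ with $X_n\subseteq f^{-1}[Y_n]$ on which $f$ is one-to-one. Then $f$ is one-to-one on $\bigcup_nX_n$, and this set belongs to every $W\text{-}\lim_nU_n$. ∎

For a partition $P$, let $P(a)$ be the block containing $a$. For an ultrafilter $U$, define a preorder on partitions by
$$P\le_U R\iff\{a:P(a)\subseteq R(a)\}\in U.$$

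**Lemma 2.2.** *Given ultrafilters $U_n$ and partitions $P_i$ $(n,i<\omega)$, there is a partition $R$ with $P_i\le_{U_n}R$ for all $i,n$.*

*Proof.* Choose $c_0<c_1<\cdots$ so that the finite sets $J_l=\bigcup_{i\le l}P_i(c_l)$ are pairwise disjoint. As $L$ ranges over an uncountable almost disjoint family, the sets $J_L=\bigcup_{l\in L}J_l$ are almost disjoint. So for some infinite $L$, the set $J_L$ belongs to no $U_n$.

Let the blocks of $R$ begin exactly at $0$ and at the points $c_l$, $l\in L$. If $P_i(a)\not\subseteq R(a)$, then $a\in P_i(c_l)$ for some $l\in L$. For fixed $i$, all but finitely many such $a$ lie in $J_L$. ∎

**Lemma 2.3.**

- (a) *Given permutations $\sigma_i$ $(i<\omega)$ of $\omega$, there are finite-to-one functions $f_0,f_1$ such that, for every $i$ and every ultrafilter $U$, some $e<2$ satisfies $f_e(\sigma_i(U))=f_e(U)$.*
- (b) *Let $\mathcal D$ be a set of ultrafilters. If $E$ lies in the closure of a countable set of isomorphic copies of members of $\mathcal D$, then $E$ is nearly coherent with a member of the closure of $\mathcal D$.*

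*Proof.* (a) Choose $0=c_0<c_1<\cdots$ such that $\sigma_i$ and $\sigma_i^{-1}$ map $[0,c_l)$ into $[0,c_{l+1})$ whenever $i\le l$. Let $f$ take the value $l$ on $[c_l,c_{l+1})$. For each $i$ we have $|f(\sigma_i(a))-f(a)|\le1$ for all but finitely many $a$.

Put $f_e(a)=\lfloor (f(a)+e)/2\rfloor$. For each $i$, the two sets $\{a:f_e(\sigma_i(a))=f_e(a)\}$, $e<2$, have cofinite union. So one of them is in $U$.

(b) Write $E=W\text{-}\lim_i\sigma_i(U_i)$ with $U_i\in\mathcal D$, and apply (a). A single $e$ works for $W$-almost all $i$. Then $f_e(E)=f_e(W\text{-}\lim_iU_i)$. ∎

## 3. The dichotomy

**Proposition 3.1.** *Let $U_n$, $n<\omega$, be pairwise non-isomorphic Q-points. There are ultrafilters $E_k$, $k<\omega$, in the closure of $\{U_n:n<\omega\}$ such that:*

$(*)$ *for every partition $R$ there are pairwise disjoint sets $Z_k\in E_k$ whose union is a selector for $R$.*

Write $\le_n$ for $\le_{U_n}$. Write $P\preceq R$ if $P\le_nR$ for all $n$. By Lemma 2.2, every countable family of partitions has a $\preceq$-upper bound.

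For $X\subseteq\omega$ put $O(X)=\{n:X\in U_n\}$. For a partition $P$, the sets $O(X)$ with $X$ a union of blocks of $P$ form an algebra of subsets of the index set $\omega$. Let $\tau_P$ be the topology with this base.

**Lemma 3.2.**

- (a) *$\tau_P$ is Hausdorff.*
- (b) *If $P\preceq R$, then $\tau_R\subseteq\tau_P$. Hence every $\tau_P$-dense set is $\tau_R$-dense.*
- (c) *If $B$ is a discrete subspace of $(\omega,\tau_P)$, there are pairwise disjoint sets $X_n\in U_n$, $n\in B$, whose union is a selector for $P$.*

*Proof.* (a) For $n\ne l$, the ultrafilters $U_n$ and $U_l$ are not nearly coherent. So some union $X$ of blocks of $P$ is in $U_n\setminus U_l$. The sets $O(X)$ and $O(\omega\setminus X)$ separate $n$ and $l$.

(b) Let $X$ be a union of blocks of $R$, and let $X'$ be the union of the blocks of $P$ contained in $X$. These sets agree on $\{a:P(a)\subseteq R(a)\}$, which belongs to every $U_n$. Thus $O(X)=O(X')$.

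(c) For $n\in B$, choose a union $S_n$ of blocks of $P$ with $O(S_n)\cap B=\{n\}$. The sets $S_n\setminus\bigcup\{S_l:l\in B,\ l<n\}\in U_n$ are pairwise disjoint unions of blocks. Intersect the $n$th with a selector for $P$ belonging to $U_n$. ∎

*Proof of Proposition 3.1.* We distinguish two cases.

**Case 1.** *For every infinite $A\subseteq\omega$ there are $n\in A$ and an infinite $B\subseteq A$ such that, for all $P$, the point $n$ is outside the $\tau_P$-closure of $B$.*

Recursively choose infinite sets $A_0\supseteq A_1\supseteq\cdots$ and points $n_k\in A_k$ such that $n_k$ is outside the $\tau_P$-closure of $A_{k+1}$ for all $P$. The $n_k$ are distinct. By Lemma 3.2(a), they form a discrete subspace in every $\tau_P$. By Lemma 3.2(c), the ultrafilters $E_k=U_{n_k}$ satisfy $(*)$.

**Case 2.** *Otherwise.*

Let $A$ witness the failure of Case 1. Discard the $U_n$ with $n\notin A$. This replaces each $\tau_P$ by its restriction to $A$, so after reindexing we may assume $A=\omega$.

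For every infinite $B$ and every $n$, there is now a partition $P_n$ such that $n$ is in the $\tau_{P_n}$-closure of $B$. Taking a $\preceq$-upper bound of the $P_n$ gives:

(D) *Every infinite subset of $\omega$ is $\tau_P$-dense for some $P$.*

*Step 1: the length of the construction.* Let $\theta_n$ be the least size of a $\le_n$-unbounded family of partitions.

This cardinal exists and is at most $\mathfrak d$. Indeed, for each $g$ in a dominating family, choose a partition $P_g$ all of whose blocks $I$ satisfy $\max I>g(\min I)$. If $g$ eventually dominates $a\mapsto\max R(a)$, then only finitely many blocks of $P_g$ are contained in blocks of $R$. Hence $P_g\not\le_nR$.

By Lemma 2.2, a countable union of $\le_n$-bounded families is $\le_n$-bounded. So $\theta_n$ has uncountable cofinality. Put $\theta=\min_n\theta_n$. A family of size less than $\theta$ has a $\le_n$-bound for each $n$, and these bounds have a common $\preceq$-bound. Therefore:

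(B) *Every family of fewer than $\theta$ partitions has a $\preceq$-upper bound.*

*Step 2: $\theta_n=\theta$ for all but finitely many $n$.* Suppose that $B=\{l:\theta_l>\theta\}$ is infinite. By (D), choose $R$ such that $B$ is $\tau_R$-dense. Choose $n$ and a $\le_n$-unbounded family $\mathcal A$ of size $\theta$. Replacing its members by $\preceq$-larger ones, we may assume that $R\preceq P$ for all $P\in\mathcal A$.

For each $l\in B$, the family $\mathcal A$ is $\le_l$-bounded. By Lemma 2.2, a single partition $T$ satisfies $P\le_lT$ for all $P\in\mathcal A$ and $l\in B$.

Fix $P\in\mathcal A$. The set $X=\{a:P(a)\not\subseteq T(a)\}$ is a union of blocks of $P$. So $O(X)$ is $\tau_P$-open. It misses the $\tau_P$-dense set $B$, hence is empty. In particular $P\le_nT$. Thus $T$ is a $\le_n$-bound for $\mathcal A$, a contradiction.

*Step 3: one-sided unboundedness.* For each $n$ with $\theta_n=\theta$, fix a $\le_n$-unbounded family $\mathcal A_n$ of size $\theta$. At least one of the following holds.

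- (right) For every $R$ there is $P\in\mathcal A_n$ with $\{a:\max P(a)>\max R(a)\}\in U_n$.
- (left) For every $R$ there is $P\in\mathcal A_n$ with $\{a:\min P(a)<\min R(a)\}\in U_n$.

Otherwise, a common $\le_n$-upper bound of two counterexamples would bound $\mathcal A_n$.

By Step 2, there is an infinite set $L$ of indices $n$ with $\theta_n=\theta$ for which the same alternative holds. Split $L$ into pairwise disjoint infinite sets $L_k$, $k<\omega$. Enumerate $\bigcup_{n\in L}\mathcal A_n$ as $\{R_\xi:\xi<\theta\}$.

*Step 4: the recursion.* We construct partitions $P_\xi$ and sets $B_{\xi,k}\subseteq L_k$, for $\xi<\theta$ and $k<\omega$, such that:

- (i) $R_\xi\preceq P_\xi$, and $P_\eta\preceq P_\xi$ for $\eta<\xi$;
- (ii) for each $k$, all finite intersections of the sets $B_{\eta,k}$, $\eta\le\xi$, are infinite;
- (iii) $B_\xi=\bigcup_kB_{\xi,k}$ is a discrete subspace of $(\omega,\tau_{P_\xi})$.

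At stage $\xi$, let $\mathcal B_k$ be the closure of $\{L_k\}\cup\{B_{\eta,k}:\eta<\xi\}$ under finite intersections. Then $\bigcup_k\mathcal B_k$ consists of fewer than $\theta$ infinite sets. By (D), (B) and Lemma 3.2(b), we can choose $P_\xi$ satisfying (i) so that all these sets are $\tau_{P_\xi}$-dense.

Every infinite Hausdorff space contains infinitely many pairwise disjoint nonempty open sets. Choose pairwise disjoint nonempty $\tau_{P_\xi}$-open sets $O_{k,j}$, for $k,j<\omega$. For $B\in\mathcal B_k$, density allows us to define
$$g_{k,B}(j)=\min(B\cap O_{k,j}).$$
There are fewer than $\mathfrak d$ of these functions. So some $g\in\omega^\omega$ exceeds each of them infinitely often. Put
$$B_{\xi,k}=L_k\cap\bigcup_{j<\omega}\bigl(O_{k,j}\cap[0,g(j))\bigr).$$
This set meets every member of $\mathcal B_k$ in an infinite set, which gives (ii). The open sets $O_{k,j}$ cover $B_\xi$, and each meets $B_\xi$ in a finite set. This gives (iii).

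*Step 5: verification.* By (ii), choose an ultrafilter $W_k$ containing all $B_{\xi,k}$, $\xi<\theta$. Put $E_k=W_k\text{-}\lim_nU_n$.

Let $R$ be a partition, and suppose that (right) holds on $L$. For $n\in L$, choose $\xi_n$ with $\{a:\max R_{\xi_n}(a)>\max R(a)\}\in U_n$. Since $\theta$ has uncountable cofinality, some $\xi<\theta$ lies above all $\xi_n$. By (i), the set
$$Y=\{a:\max P_\xi(a)>\max R(a)\}$$
belongs to $U_n$ for every $n\in L$.

By (iii) and Lemma 3.2(c), there are pairwise disjoint sets $X_n\in U_n$, $n\in B_\xi$, whose union is a selector for $P_\xi$. The sets
$$Z_k=Y\cap\bigcup_{n\in B_{\xi,k}}X_n$$
are pairwise disjoint, and $Z_k\in E_k$.

Suppose that two points $a<b$ of $\bigcup_kZ_k$ lie in one block of $R$. Then $a<b\le\max R(a)<\max P_\xi(a)$. So $a$ and $b$ lie in one block of $P_\xi$, a contradiction.

If (left) holds on $L$, use $Y=\{a:\min P_\xi(a)<\min R(a)\}$ instead. The contradiction then comes from $\min P_\xi(b)<\min R(b)\le a<b$. ∎

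**Proof of Theorem A.** Assume (a), and take $E_k$ from Proposition 3.1. By $(*)$, $\bigcap_kE_k$ is a Q-filter, and there is $q:\omega\to\omega$ with $q^{-1}\{k\}\in E_k$ for all $k$.

For every ultrafilter $W$, the limit $W\text{-}\lim_kE_k$ is therefore a Q-point whose image under $q$ is $W$. This proves (d).

Let $\nu$ be a finitely additive probability measure on $\mathcal P(\omega)$ extending asymptotic density. Then $\mu(X)=\nu(\{k:X\in E_k\})$ is a Q-measure. The $q$-preimages of the residue classes modulo $l$ each have measure $1/l$, so $\mu$ is non-atomic. This proves (e).

(e)⇒(c): The sets of measure one form a Q-filter. There are arbitrarily large finite families of pairwise disjoint sets of positive measure. So this filter has infinitely many ultrafilter extensions.

(c)⇒(b): The extensions form an infinite closed subset of $\beta\omega$. Every such set has size $2^{\mathfrak c}$, and each isomorphism class has size at most $\mathfrak c$.

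(d)⇒(b): There are $2^{\mathfrak c}$ ultrafilters, and at most $\mathfrak c$ of them lie below any given isomorphism class.

Finally, (b)⇒(a) is trivial. ∎

## 4. Laver forcing along a sequence of selective ultrafilters

Let $\bar D=\langle D_j:j<\omega\rangle$ be a sequence of selective ultrafilters in which each term occurs infinitely often. A *node* is a finite strictly increasing sequence of natural numbers. When we write $t^\frown a$, it is understood that $a$ exceeds all entries of $t$.

A condition in $\mathbb L(\bar D)$ is a tree $T$ of nodes with a *stem* $s\in T$, comparable with every member of $T$, such that
$$\{a:t^\frown a\in T\}\in D_{|t|}\qquad\text{whenever }s\subseteq t\in T.$$
The order is inclusion.

A finite intersection of conditions with the same stem is a condition, so the forcing is σ-centered. It has size $\mathfrak c$. Let $\ell$ be the generic branch. By density, $\ell$ is a dominating real, and for every term $U$ of $\bar D$ the set $\{\ell(j):D_j=U\}$ is an infinite pseudo-intersection of $U$.

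Write $t\Vdash^*\varphi$ if some condition with stem $t$ forces $\varphi$. The next two lemmas are known for a constant sequence (see [HÖ1]). We include the analogous proofs for our setting.

**Lemma 4.1.** *Exactly one of $t\Vdash^*\varphi$ and $t\Vdash^*\neg\varphi$ holds. Moreover,*
$$t\Vdash^*\varphi\iff\{a:t^\frown a\Vdash^*\varphi\}\in D_{|t|}.$$

*Proof.* At most one holds, since conditions with the same stem are compatible. The implication from right to left follows by taking the union of witnessing conditions.

Call $t$ *undecided* if neither alternative holds. If $t$ is undecided, then by the implication just proved, $t^\frown a$ is undecided for $D_{|t|}$-almost all $a$. We can then build a condition with stem $t$ all of whose nodes extending $t$ are undecided. No extension of it decides $\varphi$, which is impossible.

The remaining implication follows by applying the first one to $\neg\varphi$. ∎

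A forcing has the *Laver property* if, for every $g\in\omega^\omega$ in the extension that is bounded by a ground-model function, there is a ground-model sequence $S$ with $g(n)\in S(n)$ and $|S(n)|\le2^n$ for all $n$.

**Lemma 4.2.** *$\mathbb L(\bar D)$ has the Laver property.*

*Proof.* Suppose $\Vdash\forall n\ \dot g(n)\le h(n)$, and let $T$ have stem $s$. By Lemma 4.1, for all $t$ and $n$ there is a unique value $g_t(n)$ with $t\Vdash^*\dot g(n)=g_t(n)$. Enumerate the nodes of $T$ extending $s$ as $t_0,t_1,\dots$. By the same lemma,
$$Y_{i,n}=\{a:\forall n'\le n\ \ g_{t_i^\frown a}(n')=g_{t_i}(n')\}\in D_{|t_i|}.$$

For each $i$ there is $X_i\in D_{|t_i|}$ such that
$$|X_i\setminus Y_{i,i+j}|\le j\qquad\text{for all }j.$$
To find it, take a pseudo-intersection $X\in D_{|t_i|}$ of the $Y_{i,n}$. Choose a strictly increasing $b$ with $X\setminus b(j)\subseteq Y_{i,i+j}$. Then intersect $X$ with a witness to rapidity for $b$.

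Prune $T$ to a condition $T'$ with stem $s$ by keeping above $t_i$ only the immediate successors given by $X_i$. Let $S(n)=\{g_t(n):s\subseteq t\in T'\}$. An extension of $T'$ that has stem $t$ and decides $\dot g(n)$ gives it the value $g_t(n)$. So $T'\Vdash\dot g(n)\in S(n)$.

Each member of $S(n)$ other than $g_s(n)$ has the form $g_{t_i^\frown a}(n)\ne g_{t_i}(n)$ with $a\in X_i$. Then $a\in X_i\setminus Y_{i,n}$, and $i<n$ because $X_i\subseteq Y_{i,i}$. Hence
$$|S(n)|\le1+\sum_{i<n}(n-i)\le2^n.\qquad∎$$

For the rest of this section, *let $E$ be an ultrafilter that is not nearly coherent with any member of the closure of $\{D_j:j<\omega\}$.*

**Lemma 4.3.** *Suppose that $h\in\omega^\omega$, that $\dot C$ names a subset of $\omega$, and that $\Vdash\forall j\ |\dot C\cap\dot\ell(j)|\le h(j)$. Then $\mathbb L(\bar D)$ forces that $\dot C$ is disjoint from a member of $E$.*

*Proof.* Put $C_t=\{c:t\Vdash^*c\in\dot C\}$. For every finite $F\subseteq C_t$, some condition with stem $t$ forces $F\subseteq\dot C\cap\dot\ell(|t|)$. Therefore $|C_t|\le h(|t|)$.

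For fixed $t$, the sets $C_{t^\frown a}\setminus C_t$ thus have bounded size. So there are $r_t<\omega$ and functions $\phi_{t,i}:\omega\to\omega$, $i<r_t$, such that
$$C_{t^\frown a}\setminus C_t=\{\phi_{t,i}(a):i<r_t\}\qquad\text{for }D_{|t|}\text{-almost all }a.$$
If $\phi_{t,i}$ had a constant value $c$ on a member of $D_{|t|}$, we would have $c\notin C_t$, whereas Lemma 4.1 would give $c\in C_t$. By selectivity, $\phi_{t,i}$ is therefore one-to-one on a member of $D_{|t|}$. So $\phi_{t,i}(D_{|t|})$ is isomorphic to $D_{|t|}$.

By Lemma 2.3(b), some $Y\in E$ belongs to none of the countably many ultrafilters $\phi_{t,i}(D_{|t|})$.

Let $T$ be any condition, with stem $s$. Removing the finite set $C_s$ from $Y$, we may assume $Y\cap C_s=\emptyset$. For every $t$,
$$\{a:(C_{t^\frown a}\setminus C_t)\cap Y=\emptyset\}\in D_{|t|}.$$
Prune $T$ above $s$ using these sets, obtaining $T'$. By induction, $C_t\cap Y=\emptyset$ whenever $s\subseteq t\in T'$. If an extension of $T'$ with stem $t$ forces $c\in\dot C$, then $c\in C_t$. Hence $T'\Vdash\dot C\cap Y=\emptyset$. ∎

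**Proposition 4.4.** *If $\mathbb L(\bar D)$ forces that $\dot{\mathbb S}$ has the Laver property, then $\mathbb L(\bar D)*\dot{\mathbb S}$ forces that no rapid ultrafilter includes $E$.*

*Proof.* In the final extension, let $X\subseteq\omega$ satisfy $|X\cap\ell(j)|\le j$ for all $j$. Every rapid ultrafilter contains such a set, so it suffices to show that $X$ is disjoint from a member of $E$.

Put $I_0=[0,\ell(0))$ and $I_j=[\ell(j-1),\ell(j))$ for $j>0$. The function $j\mapsto X\cap I_j$ takes its $j$th value in the finite set $[I_j]^{\le j}$. The sequence of these finite sets belongs to the $\mathbb L(\bar D)$-extension. By the Laver property, that extension contains a sequence of sets $S(j)\subseteq[I_j]^{\le j}$ with $|S(j)|\le2^j$ and $X\cap I_j\in S(j)$.

The set $C=\bigcup_j\bigcup S(j)$ belongs to the $\mathbb L(\bar D)$-extension and includes $X$. It satisfies
$$|C\cap\ell(j)|\le\sum_{i\le j}i2^i\qquad\text{for all }j.$$
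Take a name for $C$, redefined to be empty whenever this bound fails, and apply Lemma 4.3. ∎

## 5. Proof of Theorem B

Let $V$ satisfy CH and $\square_{\omega_1}$, and put $r=m+k$. Fix $\pi:\omega\to\omega$ all of whose fibres $N_n=\pi^{-1}\{n\}$ are infinite.

Fix a square sequence $\langle C_\beta:\beta<\omega_2\text{ limit}\rangle$, and let $C'_\beta$ be the set of limit points of $C_\beta$ below $\beta$. Thus $C_\beta$ is club in $\beta$ and has order type at most $\omega_1$, and $C_\alpha=C_\beta\cap\alpha$ for $\alpha\in C'_\beta$. Every member of $C'_\beta$ has cofinality $\omega$.

### 5.1. A filter whose extensions are Tukey-top

We use a definable form of Isbell's construction [Is]. List the clopen subsets of $2^\omega$ as $\langle K_n:n<\omega\rangle$, so that each is listed at infinitely many indices from each $N_i$. For $x\in2^\omega$ let $I_x=\{n:x\in K_n\}$. Let $\mathcal F$ be the filter generated by:

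- the cofinite sets;
- the sets $I_x$, for $x\in2^\omega$;
- the sets $\omega\setminus\bigcap_jI_{x_j}$, for injective sequences $\langle x_j:j<\omega\rangle$ in $2^\omega$.

Call a set *positive* if it meets every member of $\mathcal F$.

Given a finite $F\subseteq2^\omega$ and finitely many injective sequences, choose from each sequence a term outside $F$. Some clopen set includes $F$ and omits the chosen terms. It follows that $\mathcal F$ is a proper filter and that each $N_i$ is positive. The sets $I_x$ witness that every ultrafilter extending $\mathcal F$ is Tukey-top.

We reinterpret $\mathcal F$ in each model. The statement "$Y$ is positive" is $\Pi^1_1$, so it is absolute between a model and its forcing extensions.

### 5.2. The iteration

We define a countable support iteration $\langle\mathbb P_\alpha,\dot{\mathbb Q}_\alpha:\alpha<\omega_2\rangle$, and write $M_\alpha=V[G_\alpha]$. Each iterand will be proper, of size at most the continuum of $M_\alpha$, and will have the Laver property. We use the following standard facts about such iterations over a model of CH (see [Ab], [Go], and [Sh, Chapters III and VI]).

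- (I1) $\mathbb P_{\omega_2}$ is proper and $\aleph_2$-c.c. CH holds in $M_\alpha$ for $\alpha<\omega_2$.
- (I2) If $\beta\le\omega_2$ has uncountable cofinality, every real of $M_\beta$ belongs to some $M_\alpha$ with $\alpha<\beta$.
- (I3) Each quotient $\mathbb P_{\omega_2}/G_\alpha$ is equivalent to a countable support iteration of the remaining iterands, and has the Laver property over $M_\alpha$.

In $M_\alpha$ we shall choose selective ultrafilters $U_n^\alpha$, $n<\omega$, and points $W_i^\alpha\in\beta\omega$, $i<r$. They determine the iterand as follows.

Put $H^\alpha=\bigcap_{i<r}W_i^\alpha$. For each nonempty $B\subseteq\omega$, fix $e_B:\omega\to B$ taking every value in $B$ infinitely often. Put
$$\mathbb L_\alpha(B)=\mathbb L(\langle U^\alpha_{e_B(j)}:j<\omega\rangle).$$

- If $\operatorname{cf}(\alpha)\ne\omega_1$, let $\mathbb Q_\alpha=\mathbb L_\alpha(\omega)$ and $B_\alpha=\omega$.
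- If $\operatorname{cf}(\alpha)=\omega_1$, let $\mathbb Q_\alpha$ be the lottery sum of the $\mathbb L_\alpha(B)$ for $B\in H^\alpha$, that is, their disjoint union with a top element added. Let $B_\alpha$ be the set $B$ chosen by the generic.

A lottery sum of proper forcings with the Laver property is proper and has the Laver property. So $\mathbb Q_\alpha$ has the promised properties.

Let $\ell_\alpha$ be the generic branch. For $n\in B_\alpha$, the set
$$A_n^\alpha=\{\ell_\alpha(j):e_{B_\alpha}(j)=n\}\in M_{\alpha+1}$$
is an infinite pseudo-intersection of $U_n^\alpha$. For $\alpha<\beta$, define in $M_\beta$
$$S(\alpha,\beta)=\{n\in B_\alpha:A_n^\alpha\in U_n^\beta\}.$$

We require $\mathbb P_\beta$ to force the following, for each $\beta<\omega_2$.

- **(R1)** The $U_n^\beta$ are pairwise non-isomorphic selective ultrafilters, and $N_n\in U_n^\beta$.
- **(R2)** The $W_i^\beta$ are distinct, and $W_i^\alpha\subseteq W_i^\beta$ for $\alpha<\beta$. For $i<m$, $W_i^\beta$ is principal at $i$. For $m\le i<r$, it includes $\mathcal F$ as computed in $M_\beta$.
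- **(R3)** $S(\alpha,\beta)\in H^\beta$ for all $\alpha<\beta$.
- **(R4)** If $\beta$ is a limit and $\alpha\in C'_\beta$, then $S(\alpha,\beta)=\omega$.

By the definition of $S(\alpha,\beta)$,
$$n\in S(\alpha,\beta)\ \Longrightarrow\ U_n^\alpha\subseteq U_n^\beta.\tag{1}$$
Consequently, for $\alpha<\gamma<\beta$,
$$S(\alpha,\gamma)\cap S(\gamma,\beta)\subseteq S(\alpha,\beta).\tag{2}$$
Also, if $n\in S(\alpha,\gamma)\cap B_\gamma$, then $A_n^\gamma\subseteq^*A_n^\alpha$.

### 5.3. Meeting the requirements

We describe the choices in $M_\beta$, assuming the requirements at earlier stages. The maximal principle turns these choices into names.

**Choice of the $W_i^\beta$.** Only $m\le i<r$ needs attention. At stage $0$, let $W_i^0$ extend $\mathcal F\cup\{N_i\}$.

For $\beta>0$, the family $\bigcup_{\alpha<\beta}W_i^\alpha$ is closed under finite intersections. By absoluteness, all its members are positive in $M_\beta$. Extend it, together with $\mathcal F$, to an ultrafilter $W_i^\beta$. This gives (R2). In particular, $H^\alpha\subseteq H^\beta$ for $\alpha<\beta$.

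**Choice of the $U_n^\beta$.** At stage $0$, use CH to satisfy (R1). There are three further cases.

*Successor, $\beta=\gamma+1$.* For $n\in B_\gamma$ we have $A_n^\gamma\subseteq^*N_n$. Using CH, satisfy (R1) so that $A_n^\gamma\in U_n^\beta$ for every $n\in B_\gamma$. Then $S(\gamma,\beta)=B_\gamma\in H^\beta$, and (R3) follows from (2).

*Cofinality $\omega$.* Choose in $V$ an increasing sequence $\langle\beta_j:j<\omega\rangle$ cofinal in $\beta$, as follows.

- If $C'_\beta$ is unbounded in $\beta$, take all $\beta_j$ in $C'_\beta$.
- Otherwise let $\beta_0=\max(C'_\beta\cup\{0\})$, and take the remaining $\beta_j$ to be successor ordinals.

No $\beta_j$ has cofinality $\omega_1$, so $B_{\beta_j}=\omega$ for all $j$. Put
$$T_0=\omega,\qquad T_j=\bigcap_{l<j}S(\beta_l,\beta_{l+1})\quad(j>0).$$
These sets decrease and belong to $H^\beta$.

For fixed $n$, the sets $A_n^{\beta_j}$, for those $j$ with $n\in T_j$, form a nonempty $\subseteq^*$-decreasing sequence of length at most $\omega$. Choose an infinite pseudo-intersection $A_n\subseteq N_n$ of this sequence. Using CH, satisfy (R1) with $A_n\in U_n^\beta$. Then $T_j\subseteq S(\beta_j,\beta)$, and (R3) follows from (2).

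We check (R4). Suppose first that $C'_\beta$ is unbounded. Then $\beta_l\in C'_{\beta_{l+1}}$ for each $l$, so every $T_j$ equals $\omega$. Each $\alpha\in C'_\beta$ belongs to some $C'_{\beta_j}$, and (2) gives $S(\alpha,\beta)=\omega$.

If $C'_\beta$ is bounded, each of its members either equals $\beta_0$ or belongs to $C'_{\beta_0}$. Since $S(\beta_0,\beta)\supseteq T_0=\omega$, the same conclusion follows.

*Cofinality $\omega_1$.* Now $C'_\beta$ is cofinal in $\beta$. For $\alpha<\gamma$ in $C'_\beta$ we have $\alpha\in C'_\gamma$, so $S(\alpha,\gamma)=\omega$. By (1),
$$U_n^\beta:=\bigcup_{\alpha\in C'_\beta}U_n^\alpha$$
is an increasing union.

By (I2), every subset of $\omega$ and every function $\omega\to\omega$ in $M_\beta$ belongs to some $M_\alpha$ with $\alpha\in C'_\beta$. Hence each $U_n^\beta$ is a selective ultrafilter. An isomorphism between two of them would be an isomorphism at some such earlier stage. So (R1) holds.

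For $\alpha<\gamma$ in $C'_\beta$ and every $n$, we have $A_n^\alpha\in U_n^\gamma\subseteq U_n^\beta$. This gives (R4), and (R3) follows from (2).

This completes the construction.

### 5.4. The surviving Q-points

In $M_\alpha$, let
$$Q_i^\alpha=W_i^\alpha\text{-}\lim_nU_n^\alpha\qquad(i<r).$$
By Lemma 2.1, these are pairwise non-isomorphic Q-points of $M_\alpha$. Also $\pi(Q_i^\alpha)=W_i^\alpha$.

If $\alpha<\beta$ and $X\in Q_i^\alpha$, then (1), (R2) and (R3) give
$$\{n:X\in U_n^\beta\}\supseteq\{n:X\in U_n^\alpha\}\cap S(\alpha,\beta)\in W_i^\beta.$$
So $Q_i^\alpha\subseteq Q_i^\beta$. By (I2), the unions $Q_i=\bigcup_{\alpha<\omega_2}Q_i^\alpha$ are pairwise non-isomorphic Q-points of $M_{\omega_2}$. They satisfy $Q_i\cap M_\alpha=Q_i^\alpha$.

For $i<m$ we have $Q_i^\alpha=U_i^\alpha$ at every stage, so $Q_i$ is selective.

Let $m\le i<r$. By (R2) and (I2), $\pi(Q_i)$ includes $\mathcal F$ as computed in $M_{\omega_2}$. So $Q_i$ is Tukey-top. No $N_n$ belongs to $Q_i$. On the other hand, every member of $Q_i$ belongs to some $U_n^\alpha$, and hence meets some $N_n$ in an infinite set. Thus $Q_i$ is not a P-point.

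### 5.5. There are no others

**Lemma 5.1.** *In $M_{\omega_2}$, every rapid ultrafilter is nearly coherent with some $Q_i$.*

*Proof.* Suppose that $p$ forces $\dot E$ to be a counterexample. We first reflect $\dot E$ to an intermediate stage, working in $V$.

For each $\alpha<\omega_2$, fix $\mathbb P_\alpha$-names $\dot x_\xi^\alpha$ and $\dot f_\xi^\alpha$, $\xi<\omega_1$, listing respectively the subsets of $\omega$ and the finite-to-one functions of $M_\alpha$. By the $\aleph_2$-c.c. and (I2), there is $\rho(\alpha)<\omega_2$ such that, for all $\xi<\omega_1$ and $i<r$:

- $\mathbb P_{\rho(\alpha)}$ includes a maximal antichain of $\mathbb P_{\omega_2}$ whose members decide "$\dot x_\xi^\alpha\in\dot E$";
- $p$ forces that $M_{\rho(\alpha)}$ contains a member of $\dot f_\xi^\alpha(\dot E)\setminus\dot f_\xi^\alpha(\dot Q_i)$.

Choose $\delta<\omega_2$ of cofinality $\omega_1$, closed under $\rho$, with $p\in\mathbb P_\delta$. By (I2), the antichains define a $\mathbb P_\delta$-name $\dot E_\delta$ such that $p\Vdash\dot E\cap M_\delta=\dot E_\delta$.

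Fix a generic $G_\delta\ni p$ and work in $M_\delta$. By the second clause and (I2), $E_\delta$ is an ultrafilter that is not nearly coherent with any $Q_i^\delta$.

By Lemma 2.1 and transitivity of near coherence, there is at most one $W\in\beta\omega$ such that $E_\delta$ is nearly coherent with $W\text{-}\lim_nU_n^\delta$. If there is none, put $B=\omega$. Otherwise $W$ differs from each $W_i^\delta$. In that case choose $Y_i\in W_i^\delta\setminus W$ and put $B=\bigcup_{i<r}Y_i$, so that $B\notin W$.

In either case $B\in H^\delta$, and $E_\delta$ is not nearly coherent with any member of the closure of $\{U_n^\delta:n\in B\}$.

Since $p\in\mathbb P_\delta$ and $\mathbb Q_\delta$ is a lottery sum, we may extend $G_\delta$ to a $\mathbb P_{\omega_2}$-generic filter with $B_\delta=B$. By (I3), the final model is then obtained from $M_\delta$ by forcing with $\mathbb L_\delta(B)$, followed by a forcing with the Laver property. By Proposition 4.4, no rapid ultrafilter of the final model includes $E_\delta$. But $p$ forces that $\dot E$ is such an ultrafilter, a contradiction. ∎

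Every Q-point is rapid, and nearly coherent Q-points are isomorphic. So $Q_0,\dots,Q_{r-1}$ represent all Q-points of $M_{\omega_2}$. Together with §5.4, this proves clauses 1–3 of Theorem B.

A dominating real is added at every stage. By (I1) and (I2), it follows that $\mathfrak b=\mathfrak c=\aleph_2$. Since $\mathfrak b\le\mathfrak u$ in ZFC, we have $\mathfrak u=\mathfrak d$. Banakh and Blass [BB] proved that $\mathfrak u\ge\mathfrak d$ implies that there are $2^{\mathfrak c}$ near-coherence classes. This proves clause 4 and completes the proof of Theorem B. ∎

## 6. A limit to Theorem B

A *weak P-point* is an ultrafilter that is not in the closure of any countable set of other ultrafilters. The following observation shows that "not P-points" in Theorem B cannot be strengthened to "not weak P-points".

**Proposition 6.1.** *If there are only finitely many Q-points, then each is a weak P-point.*

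*Proof.* Suppose that a Q-point $U$ lies in the closure of a countable set $\mathcal Z$ of ultrafilters, with $U\notin\mathcal Z$.

For each non-Q-point $D\in\mathcal Z$, choose a partition $P_D$ with no selector in $D$. By Lemma 2.2, choose $R$ with $P_D\le_DR$ for all these $D$. No selector for $R$ belongs to such a $D$, since its intersection with $\{a:P_D(a)\subseteq R(a)\}$ is a selector for $P_D$. As $U$ contains a selector for $R$, we may assume that $\mathcal Z$ consists of Q-points.

There are finitely many isomorphism types, so we may further assume that all members of $\mathcal Z$ have the same type. By Lemma 2.3(b), this is the type of $U$. Write $\mathcal Z=\{\sigma_i(U):i<\omega\}$, and take $f_0,f_1$ from Lemma 2.3(a).

Choose $X\in U$ on which both $f_0$ and $f_1$ are one-to-one. Some $\sigma_i(U)$ contains $X$, and $f_e(\sigma_i(U))=f_e(U)$ for some $e$. Hence $\sigma_i(U)=U$, a contradiction. ∎

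Thus the non-selective Q-points of Theorem B are weak P-points in the final model, although their restrictions to the models $M_\alpha$, $\alpha<\omega_2$, never are.
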